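\documentclass[10pt]{article}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\cld}{\mathcal{D}}
\newcommand{\clg}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Exp}{\mathrm{Exp}}

\begin{document}

\title{Rank-based Load Balancing and Reflected Random Walks:\\
A Short Proof of the Heavy Traffic Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider $K$ exponential servers of rate $n$, each with its own queue, and let the $j$-th shortest queue receive jobs at rate $n-a_j\sqrt n$. Banerjee, Budhiraja and Estevez proved that the diffusion-scaled gaps between the ranked queues converge to a reflected Brownian motion in $\RR_+^K$. We give a short proof of their theorem in its full generality. When Poisson clocks are attached to the ranks, every unscaled gap stays within $2K(K+1)$ of the corresponding coordinate of the Skorokhod reflection of a free random walk. This holds at all times and on almost every sample path. The theorem then follows from the functional central limit theorem for Poisson processes, with no tightness argument, random time change or estimate on ties. We also shorten the proofs of the interchange of limits theorems for the stable and the overloaded system.
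\end{abstract}

\section{Introduction}

Consider $K$ parallel queues whose servers work at rate $n$. Fix $a_1,\ldots,a_K\in\RR$, and suppose that a dispatcher sends a Poisson stream of rate $n-a_j\sqrt n$ to whichever queue is currently the $j$-th shortest. Such a policy differs from uniformly random routing for only $O(\sqrt n)$ jobs per unit time, so it needs little communication. The basic example is the marginal join-the-shortest-queue (MJSQ) policy, for which $a_1=a-b$ and $a_2=\cdots=a_K=a$.

These policies were introduced by Banerjee, Budhiraja and Estevez \cite{BBE}. Their main theorem \cite[Theorem 3.2]{BBE} states that the shortest queue and the gaps between successive ranked queues, divided by $\sqrt n$, converge to a reflected Brownian motion. For MJSQ the limit describes an Atlas model reflected at the origin. The difficulty lies in the ties, where the jump rates of the ranked queues change. In \cite{BBE} the ranked queues are written in terms of randomly time-changed Poisson processes, and both the time changes and certain drift errors depend on the time spent in ties. That time is shown to be negligible by means of two further representations, one for the labeled queues and one for their pairwise distances, each with its own martingale and tightness estimates \cite[Lemmas 4.1, 4.2 and Corollary 4.3]{BBE}.

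The purpose of this work is to show that an exact identity can replace all of these estimates. Suppose that the ranked state is $(2,2,2)$ and that a job is sent to rank $1$. The new ranked state is $(2,2,3)$, and the increment can be written as
\[
e_3=e_1+(e_2-e_1)+(e_3-e_2).
\]
The first term is the step that the system would have made in the absence of ties. Each of the other terms is a push in the direction of reflection associated with a gap that is zero. Every transition splits in this way, including a service attempt at an empty queue. The gap process is therefore a free random walk plus reflection terms. It fails to solve a Skorokhod problem only because a gap may equal $1$, rather than $0$, just after it has been pushed. Lowering every positive gap by one removes this defect and changes the input by at most one.

This argument gives the heavy traffic limit (Theorem \ref{thm:main}) under exactly the hypotheses of \cite{BBE}. Apart from basic facts on weak convergence, it uses only Skorokhod's one dimensional lemma and the functional central limit theorem for a Poisson process. The facts needed about the multidimensional Skorokhod map are proved below. We then turn to the three long time results of \cite{BBE}. The stationary law of the limit (Theorem \ref{thm:stat}) is read off from the work of Harrison and Williams, as it is in \cite{BBE}, and we claim no simplification there. For the interchange of limits (Theorem \ref{thm:inter}), a single generator computation replaces the fluid stability and return time estimates of \cite[Section 6]{BBE}. A similar computation, combined with our pathwise bound, handles the overloaded system (Theorem \ref{thm:over}).

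The model has been extended in several directions. Atar and Ichiba \cite{AI} allow general service times when the routing probabilities are nonincreasing in the rank. They also avoid estimating ties in the queuing system. To do so they work with the labeled queues, prove tightness, and identify the limit through a stochastic differential inclusion for which they establish pathwise uniqueness. Our proof needs neither the monotonicity nor these steps, but it relies on exponential service times and does not recover their extension. Systems with a growing number of servers are studied by Atar and Wolansky \cite{AW} and by Banerjee, Budhiraja and Loeser \cite{BBL}. The latter paper obtains an exact Jackson network representation for a modified system, in which some arrivals and services are paused at ties. Our representation is for the original dynamics.

The general tools used here are known. The Skorokhod map in the orthant and its construction by contraction are due to Harrison and Reiman \cite{HR}. Closest in method is the work of Gorin and Shkolnikov \cite{GS}, who derive scaling limits of multilevel exclusion processes by writing them as modified Skorokhod maps of their driving processes. Karatzas, Pal and Shkolnikov \cite{KPS} treat ordered jump processes whose rates change at collisions, by proving that pushing at intersections of faces disappears in the limit. Skorokhod problems in which pushing is allowed near the boundary are central to the invariance principles of Williams \cite{W98} and Kang and Williams \cite{KW}, and Lemma \ref{lem:shift} is an elementary instance of that idea. Quadratic Lyapunov functions are standard in load balancing (see, e.g., \cite{ES}), as is the passage from tightness to an interchange of limits \cite{GZ,BL}. The contribution of this paper is the decomposition in Lemma \ref{lem:path}, and the short proofs that these tools then give.

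\subsection{Setting and Notation}

Let $[K]\doteq\{1,\ldots,K\}$. The standard basis of $\RR^K$ is $e_1,\ldots,e_K$, and we put $e_0\doteq0$. A vector of ones is written $\one$, a prime denotes transposition, and vector inequalities hold coordinatewise. We use the maximum norm $|x|\doteq\max_i|x_i|$ and set $\|f\|_T\doteq\sup_{t\le T}|f(t)|$ and $\id(t)\doteq t$. The space $\cld([0,\infty):\RR^d)$ of right continuous paths with left limits (RCLL paths) carries the Skorokhod topology, and $\cld_0^d$ is the subset of paths with $f(0)\ge0$. The symbol $\Rightarrow$ stands for weak convergence, and $\Exp(\gamma)$ is the exponential law of rate $\gamma$.

\section{Model description}\label{sec:model}

Fix $K\in\NN$ and $\bfa=(a_1,\ldots,a_K)'\in\RR^K$, and let $\upsilon\doteq\sum_j a_j$. Throughout, $n$ is an integer with $n>n_*\doteq\max_j(a_j\vee0)^2$, so that $\lambda^n_j\doteq n-a_j\sqrt n>0$. The $j$-th shortest queue receives jobs at rate $\lambda_j^n$, with ties broken by the labels of the queues. Each nonempty queue completes jobs at rate $n$. The ranked queue lengths form a Markov chain $X^n$ on $\{x\in\ZZ^K:0\le x_1\le\cdots\le x_K\}$.

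Given a state $x$ and a rank $j\in[K]$, put $x_0\doteq0$ and
\begin{equation}\label{eq:jpm}
j^+\doteq\max\{i\in[K]:x_i=x_j\},\qquad
j^-\doteq\min\{i\in\{0,\ldots,K\}:x_i=x_j\}.
\end{equation}
After reordering, an arrival at rank $j$ raises coordinate $j^+$ and a departure from rank $j$ lowers coordinate $j^-$. We may therefore construct $X^n$ as follows. Let $A^n_j$ and $D^n_j$, $j\in[K]$, be Poisson processes of rates $\lambda^n_j$ and $n$, independent of each other and of $X^n(0)$. Almost surely no two of these clocks jump together. When the current state is $x$, make the transition
\begin{equation}\label{eq:rule}
x\to x+e_{j^+}\ \text{ at a jump of }A^n_j,\qquad
x\to x-e_{j^-}\ \text{ at a jump of }D^n_j.
\end{equation}
If $x_j=0$ then $j^-=0$, and the second transition does nothing.

With $x_{K+1}\doteq\infty$, the rates of $x\to x+e_i$ and $x\to x-e_i$ under \eqref{eq:rule} are
\[
1_{\{x_i<x_{i+1}\}}\sum_{j\in[K]:\,x_j=x_i}\lambda^n_j
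\qquad\text{and}\qquad
1_{\{x_i>x_{i-1}\}}\sum_{j\in[K]:\,x_j=x_i}n.
\]
These are the rates in \cite[Section 2]{BBE}, so $X^n$ has the law of the process studied there.

\section{Main Results}\label{sec:results}

Let $\Delta$ be the $K\times K$ difference matrix, given by $(\Delta x)_i=x_i-x_{i-1}$ with $x_0=0$. Thus $\Delta'e_i=e_i-e_{i-1}$. Define
\[
C\doteq\Delta\Delta'=
\begin{pmatrix}
1&-1&&\\
-1&2&\ddots&\\
&\ddots&\ddots&-1\\
&&-1&2
\end{pmatrix}.
\]
Let $\MM$ be the class of square matrices $M$ that have nonpositive off-diagonal entries and satisfy $Mh=\one$ for some vector $h>0$. The following result goes back to \cite{HR}. We include its proof in Section \ref{sec:conv}.

\begin{proposition}\label{prop:sk}
Let $M\in\MM$ be $d\times d$ and let $w\in\cld_0^d$. There is exactly one pair $(z,\ell)$ of RCLL paths such that
\begin{itemize}
\item[(i)] $z=w+M\ell\ge0$, $\ell(0)=0$, and each $\ell_i$ is nondecreasing;
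\item[(ii)] $\int_0^\infty z_i(t)\,d\ell_i(t)=0$ for each $i$.
\end{itemize}
The pair is continuous if $w$ is. The map $\Gamma_M(w)\doteq z$ is measurable and, with $c_M\doteq2\max_iM_{ii}h_i$,
\begin{equation}\label{eq:lip}
\|\Gamma_M(w)-\Gamma_M(\tilde w)\|_T\le c_M\|w-\tilde w\|_T,
\qquad w,\tilde w\in\cld_0^d,\quad T\ge0.
\end{equation}
\end{proposition}

The matrix $C$ belongs to $\MM$. Indeed, $h_i\doteq i+(i+1)+\cdots+K$ gives $\Delta'h=(1,2,\ldots,K)'$ and hence $Ch=\one$. This choice also shows that $1+c_C\le2K(K+1)$.

\subsection{Diffusion Limit and Stability}

The diffusion-scaled gap process is $\hat Z^n\doteq n^{-1/2}\Delta X^n$. Its first coordinate is the scaled length of the shortest queue. The main theorem is the following.

\begin{theorem}[{\cite[Theorem 3.2]{BBE}}]\label{thm:main}
If $\hat Z^n(0)\Rightarrow Z(0)$, then $\hat Z^n\Rightarrow Z$ in $\cld([0,\infty):\RR_+^K)$, where $Z$ is the unique continuous $\RR_+^K$-valued solution of
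\begin{equation}\label{eq:limit}
\begin{aligned}
Z_1(t)&=Z_1(0)+\sqrt2B_1(t)-a_1t+L_1(t)-\tfrac12L_2(t),\\
Z_2(t)&=Z_2(0)+\sqrt2(B_2-B_1)(t)-(a_2-a_1)t-L_1(t)+L_2(t)-\tfrac12L_3(t),\\
Z_i(t)&=Z_i(0)+\sqrt2(B_i-B_{i-1})(t)-(a_i-a_{i-1})t
-\tfrac12L_{i-1}(t)+L_i(t)-\tfrac12L_{i+1}(t),
\end{aligned}
\end{equation}
the last line being for $3\le i\le K$. Here $B$ is a standard $K$-dimensional Brownian motion independent of $Z(0)$, and $L_{K+1}\doteq0$. For $i\in[K]$, the process $L_i$ is continuous and nondecreasing, starts at $0$, and increases only when $Z_i=0$.
\end{theorem}

The long time behavior is governed by the tail sums $\gamma_i\doteq\sum_{j=i}^Ka_j$, $i\in[K]$. Note that $\Delta'\gamma=\bfa$.

\begin{theorem}[{\cite[Theorem 3.4]{BBE}}]\label{thm:stat}
Positive recurrence of $Z$ is equivalent to $\gamma>0$. In that case its unique stationary law is $\hat\pi\doteq\bigotimes_{i=1}^K\Exp(\gamma_i)$.
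\end{theorem}

The next result contains \cite[Theorem 3.6]{BBE}, where $\hat\pi^n$ is obtained for sufficiently large $n$.

\begin{theorem}\label{thm:inter}
Let $\gamma>0$. For every $n>n_*$ the chain $\hat Z^n$ has a unique stationary law $\hat\pi^n$, and $\int\gamma'z\,\hat\pi^n(dz)\le K$. Moreover $\hat\pi^n\Rightarrow\hat\pi$ as $n\to\infty$.
\end{theorem}

\subsection{Overloaded System}

When $\upsilon<0$, jobs arrive faster than they can be served. The upper gaps $\hat Z^n_c\doteq(\hat Z^n_2,\ldots,\hat Z^n_K)'$ may still converge in law. Let $\bar\gamma_i\doteq\sum_{j=i}^K(a_j-\upsilon/K)$ for $2\le i\le K$.

\begin{theorem}\label{thm:over}
Let $K\ge2$, $\upsilon<0$ and $\bar\gamma>0$. For every $n>n_*$ there is a probability measure $\bar\pi^n$ such that, from any initial distribution, the law of $\hat Z^n_c(t)$ converges to $\bar\pi^n$ in total variation as $t\to\infty$. Moreover $\bar\pi^n\Rightarrow\bigotimes_{i=2}^K\Exp(\bar\gamma_i)$ as $n\to\infty$.
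\end{theorem}

For MJSQ with $a\ge0$ and $b>aK$, we have $\upsilon=aK-b<0$ and $\bar\gamma_i=(K-i+1)b/K>0$. Thus Theorem \ref{thm:over} contains \cite[Theorem 3.7]{BBE}.

\subsection{Organization}

Section \ref{sec:conv} contains the whole proof of Theorem \ref{thm:main}. Theorems \ref{thm:stat}, \ref{thm:inter} and \ref{thm:over} are proved in Sections \ref{sec:stat}, \ref{sec:inter} and \ref{sec:over}, respectively.

\section{Convergence of the diffusion-scaled gaps}\label{sec:conv}

We first show that a path which is pushed only near the boundary is close to the reflected path.

\begin{lemma}\label{lem:shift}
Let $M\in\MM$ and $\delta>0$. Suppose that RCLL paths $w,z,\ell$ satisfy condition (i) of Proposition \ref{prop:sk}, and that $\int_0^\infty1_{\{z_i(t)>\delta\}}\,d\ell_i(t)=0$ for each $i$. Then
\[
\sup_{t\ge0}|z(t)-\Gamma_M(w)(t)|\le(1+c_M)\delta.
\]
\end{lemma}

\begin{proof}
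Let $\varepsilon_i\doteq z_i\wedge\delta$. Then $z-\varepsilon=(w-\varepsilon)+M\ell$. The coordinate $z_i-\varepsilon_i=(z_i-\delta)^+$ is nonnegative and vanishes $d\ell_i$-almost everywhere. Hence $z-\varepsilon=\Gamma_M(w-\varepsilon)$. Now use \eqref{eq:lip} and $|\varepsilon|\le\delta$.
\end{proof}

Using the clocks of Section \ref{sec:model}, define the free random walk
\[
W^n\doteq\hat Z^n(0)+n^{-1/2}\Delta(A^n-D^n).
\]

\begin{lemma}\label{lem:path}
Almost surely,
\[
\sup_{t\ge0}|\hat Z^n(t)-\Gamma_C(W^n)(t)|\le\frac{2K(K+1)}{\sqrt n}.
\]
\end{lemma}

\begin{proof}
Since $\Delta'e_i=e_i-e_{i-1}$, the two increments in \eqref{eq:rule} can be written as telescoping sums:
\begin{equation}\label{eq:tele}
e_{j^+}=e_j+\sum_{j<i\le j^+}\Delta'e_i,\qquad
-e_{j^-}=-e_j+\sum_{j^-<i\le j}\Delta'e_i.
\end{equation}
Let $N_i(t)$ count the clock jumps in $(0,t]$ at which the index $i$ occurs in the corresponding sum. Adding \eqref{eq:tele} over all clock jumps gives
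\begin{equation}\label{eq:X}
X^n=X^n(0)+A^n-D^n+\Delta'N.
\end{equation}
Multiplying by $n^{-1/2}\Delta$, we get $\hat Z^n=W^n+C(n^{-1/2}N)$.

By \eqref{eq:jpm}, every index $i$ that occurs in a sum in \eqref{eq:tele} satisfies $x_i=x_{i-1}$ before the jump. A transition changes each gap by at most one. Hence $\hat Z^n_i(t)\le n^{-1/2}$ at every jump time $t$ of $N_i$. Apply Lemma \ref{lem:shift} with $M=C$ and $\delta=n^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $j\in[K]$,
\[
\frac{A^n_j(t)-D^n_j(t)}{\sqrt n}
=\frac{A^n_j(t)-\lambda^n_jt}{\sqrt n}-\frac{D^n_j(t)-nt}{\sqrt n}-a_jt.
\]
Since $\lambda^n_j/n\to1$, the functional central limit theorem for Poisson processes (see \cite{Bil}) shows that the $2K$ centered terms converge to independent standard Brownian motions. They are independent of $\hat Z^n(0)$, so
\begin{equation}\label{eq:fclt}
W^n\Rightarrow W\doteq Z(0)+\Delta(\sqrt2B-\bfa\,\id),
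\end{equation}
with $B$ independent of $Z(0)$. Skorokhod convergence to a continuous path is locally uniform, so \eqref{eq:lip} makes $\Gamma_C$ continuous at every continuous path. The continuous mapping theorem and Lemma \ref{lem:path} now give $\hat Z^n\Rightarrow\Gamma_C(W)$.

Finally, put $\ell_1=L_1$ and $\ell_i=L_i/2$ for $i\ge2$. Then \eqref{eq:limit} reads $Z=W+C\ell$, so by Proposition \ref{prop:sk} its unique solution is $\Gamma_C(W)$.
\end{proof}

For completeness we give the contraction argument of \cite{HR} for Proposition \ref{prop:sk}. It uses Skorokhod's one dimensional lemma (see \cite[Chapters 13 and 14]{Whitt}): for $f\in\cld_0^1$, the function $k(t)=\sup_{s\le t}(-f(s))^+$ is the only nondecreasing RCLL function with $k(0)=0$, $f+k\ge0$ and $\int_0^\infty(f+k)\,dk=0$.

\begin{proof}[Proof of Proposition \ref{prop:sk}]
Let $m_i\doteq M_{ii}h_i$. The equation $Mh=\one$ says that $\sum_{j\ne i}|M_{ij}|h_j=m_i-1$, so $m_i\ge1$. Apply Skorokhod's lemma to each coordinate, with $k=M_{ii}\ell_i$. It shows that, for RCLL paths $\ell$ with $\ell(0)=0$, conditions (i) and (ii) are equivalent to $z=w+M\ell$ and $\ell=F_w(\ell)$, where
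\[
F_w(\ell)_i(t)\doteq\frac1{M_{ii}}\sup_{s\le t}
\Big(\sum_{j\ne i}|M_{ij}|\ell_j(s)-w_i(s)\Big)^+.
\]
Fix $T$. The RCLL paths on $[0,T]$ that start at $0$ form a Banach space under the norm $\|\ell\|_*\doteq\max_i\|\ell_i\|_T/h_i$. The map $F_w$ preserves this space, and
\begin{equation}\label{eq:contr}
\frac{\|F_w(\ell)_i-F_{\tilde w}(\tilde\ell)_i\|_T}{h_i}
\le\Big(1-\frac1{m_i}\Big)\|\ell-\tilde\ell\|_*+\frac1{m_i}\|w-\tilde w\|_T.
\end{equation}
Taking $\tilde w=w$ shows that $F_w$ is a contraction. This gives existence and uniqueness on each $[0,T]$, and hence on $[0,\infty)$. The fixed point is the locally uniform limit of the iterates of $F_w$ started at $0$. It is therefore measurable in $w$, and continuous when $w$ is.

Now let $\ell,\tilde\ell$ be the fixed points for $w,\tilde w$. Choosing the $i$ that maximizes the left side of \eqref{eq:contr} gives $\|\ell-\tilde\ell\|_*\le\|w-\tilde w\|_T$. Since $1+\sum_j|M_{ij}|h_j=2m_i$, the bound \eqref{eq:lip} follows from $z=w+M\ell$.
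\end{proof}

\section{Stationary distribution of the limit}\label{sec:stat}

We use the following theorem of Harrison and Williams \cite{HW1,HW2}; see also \cite[Section 3]{W95}. Consider a reflected Brownian motion in $\RR_+^d$ with drift $\theta$, positive definite covariance $\Sigma$ and reflection matrix $R=I-Q'$. Assume that $Q$ is substochastic, with zero diagonal and spectral radius less than one. The process is positive recurrent if and only if $R^{-1}\theta<0$, and it then has a unique stationary law. If in addition $2\Sigma=R\Lambda+\Lambda R'$, where $\Lambda=\diag(\Sigma)$, this law has a density proportional to $e^{\eta'z}$ with $\eta=2\Lambda^{-1}R^{-1}\theta$.

\begin{lemma}\label{lem:HW}
Let $M\in\MM$ be symmetric and positive definite, with $M\one\ge0$. Let $W$ be a Brownian motion with $W(0)\ge0$, drift $-Mg$ and covariance $2M$. Then $\Gamma_M(W)$ is positive recurrent if and only if $g>0$, and in that case its unique stationary law is $\bigotimes_i\Exp(g_i)$.
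\end{lemma}

\begin{proof}
Let $G\doteq\diag(M)$. Rescaling the pushing terms shows that $\Gamma_M(W)$ has reflection matrix $R=MG^{-1}=I-Q'$, where $Q=I-G^{-1}M$. This $Q$ is nonnegative with zero diagonal and satisfies $Q\one\le\one$. Since $Qh<h$, its spectral radius is less than one. With $\Sigma=2M$, $\Lambda=2G$ and $\theta=-Mg$, we obtain
\[
R^{-1}\theta=-Gg,\qquad R\Lambda+\Lambda R'=4M=2\Sigma,\qquad \eta=-g.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stat}]
The matrix $C=\Delta\Delta'$ is symmetric and positive definite, and $C\one=e_K\ge0$. The process $W$ in \eqref{eq:fclt} has covariance $2C$ and drift $-\Delta\bfa=-C\gamma$. Apply Lemma \ref{lem:HW}.
\end{proof}

\section{Convergence of the stationary distributions}\label{sec:inter}

We record Foster's criterion, together with the usual moment bound (cf.\ \cite{MT}), in the form we need.

\begin{lemma}\label{lem:foster}
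Let $Y$ be an irreducible Markov chain on $n^{-1/2}\NN_0^d$ with bounded rates, bounded jumps and generator $\clg$. Suppose that $\clg V(z)\le2(c-g'z)$ for all $z$, where $V$ is a nonnegative quadratic form, $c$ is a constant and $g>0$. Then $Y$ has a unique stationary law $\pi$, and $\int g'z\,\pi(dz)\le c$. From any initial distribution, the law of $Y(t)$ converges to $\pi$ in total variation.
\end{lemma}

\begin{proof}
Start $Y$ at a fixed state $z$. The number of jumps by time $t$ is dominated by a Poisson variable, so Dynkin's formula applies to $V$. Since $V\ge0$, it gives
\begin{equation}\label{eq:avg}
\frac1t\int_0^t\EE_z[g'Y(s)]\,ds\le c+\frac{V(z)}{2t}.
\end{equation}
If $Y$ were not positive recurrent, then $\PP_z(Y(s)=y)\to0$ for every $y$. The sublevel sets of $y\mapsto g'y$ are finite, so this would force $\EE_z[g'Y(s)]\to\infty$, contrary to \eqref{eq:avg}. Thus $Y$ is positive recurrent, and the convergence theorem for irreducible chains gives $\pi$ and the convergence to it. The moment bound follows from \eqref{eq:avg} and Fatou's lemma.
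\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inter}]
The chain $\hat Z^n$ is irreducible. Departures lead from any state to $0$, and arrivals at rank $K$, then at rank $K-1$, and so on, lead from $0$ to any state.

Let $V(z)\doteq\sum_jx_j^2$, where $x=\Delta^{-1}z$ is the vector of scaled queue lengths. A jump of $A^n_j$ changes $V$ by $2x_j/\sqrt n+1/n$. A jump of $D^n_j$ changes it by at most $-2x_j/\sqrt n+1/n$, with equality unless $x_j=0$. Since $\bfa'x=\gamma'z$ and $\upsilon=\gamma_1>0$,
\[
\clg V(z)\le\sum_{j=1}^K\Big[\lambda^n_j\Big(\frac1n+\frac{2x_j}{\sqrt n}\Big)
+n\Big(\frac1n-\frac{2x_j}{\sqrt n}\Big)\Big]
=2K-\frac{\upsilon}{\sqrt n}-2\bfa'x\le2(K-\gamma'z).
\]
Lemma \ref{lem:foster} gives $\hat\pi^n$ and the moment bound. In particular, $\{\hat\pi^n\}$ is tight.

Suppose that $\hat\pi^n\Rightarrow\nu$ along a subsequence, and start $\hat Z^n$ from $\hat\pi^n$. By Theorem \ref{thm:main}, along this subsequence $\hat Z^n(t)\Rightarrow Z(t)$ for each $t$, where $Z(0)$ has law $\nu$. Hence $Z(t)$ has law $\nu$ for all $t$, and Theorem \ref{thm:stat} gives $\nu=\hat\pi$.
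\end{proof}

\section{Stability of the upper gaps in the overloaded regime}\label{sec:over}

In this section $K\ge2$, $\upsilon<0$ and $\bar\gamma>0$. Let $\bar\Delta$ be $\Delta$ with its first row removed. Then
\begin{equation}\label{eq:bar}
\bar\Delta\one=0,\qquad \bar\Delta'\bar\gamma=\bfa-\frac{\upsilon}{K}\one.
\end{equation}
The matrix $\bar C\doteq\bar\Delta\bar\Delta'$ is $C$ with its first row and column removed. It satisfies the hypotheses of Lemma \ref{lem:HW}, with $h_i=(i-1)(K+1-i)/2$ for $2\le i\le K$.

We compare $X^n$ with an \emph{unconstrained system} $\bar X^n$, whose queue lengths may become negative. This comparison is also the strategy of \cite[Section 7]{BBE}. The process $\bar X^n$ follows the rule \eqref{eq:rule}, except that the minimum defining $j^-$ in \eqref{eq:jpm} is taken over $i\in[K]$. Its scaled gaps $\hat U^n\doteq n^{-1/2}\bar\Delta\bar X^n$ form a Markov chain.

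\begin{lemma}\label{lem:U}
For every $n>n_*$, the chain $\hat U^n$ has a unique stationary law $\bar\pi^n$, to which it converges in total variation from any initial distribution. Moreover $\bar\pi^n\Rightarrow\bigotimes_{i=2}^K\Exp(\bar\gamma_i)$.
\end{lemma}

\begin{proof}
Repeated arrivals at rank $1$ close all the gaps. From there, arrivals at ranks $K,K-1,\ldots,2$ produce any gap vector. Thus $\hat U^n$ is irreducible.

Let $x$ be the vector of scaled queue lengths and $\bar x$ the average of its coordinates. Then $V\doteq\sum_j(x_j-\bar x)^2$ is a quadratic form in $u=\bar\Delta x$. A jump of $A^n_j$ or $D^n_j$ changes $V$ by $\pm2(x_j-\bar x)/\sqrt n+(1-1/K)/n$, respectively. By \eqref{eq:bar}, $\sum_ja_j(x_j-\bar x)=\bar\gamma'u$, and so
\[
\clg V(u)=\Big(1-\frac1K\Big)\Big(2K-\frac{\upsilon}{\sqrt n}\Big)-2\bar\gamma'u
\le2(K+|\upsilon|-\bar\gamma'u).
\]
Lemma \ref{lem:foster} gives the first assertion and the tightness of $\{\bar\pi^n\}$.

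The identity \eqref{eq:X} holds for $\bar X^n$ with $N_1\equiv0$, because now $j^-\ge1$ always. Multiplying it by $n^{-1/2}\bar\Delta$ gives
\[
\hat U^n=\hat U^n(0)+n^{-1/2}\bar\Delta(A^n-D^n)+n^{-1/2}\bar C(N_2,\ldots,N_K)'.
\]
As before, the $i$-th gap is zero just before a jump of $N_i$, so Lemma \ref{lem:shift} applies with $M=\bar C$ and $\delta=n^{-1/2}$. Suppose that $\bar\pi^n\Rightarrow\nu$ along a subsequence, and start $\hat U^n$ from $\bar\pi^n$. The functional central limit theorem and \eqref{eq:lip} then give
\[
\hat U^n\Rightarrow\Gamma_{\bar C}\big(U(0)+\bar\Delta(\sqrt2B-\bfa\,\id)\big)
\]
along this subsequence, where $U(0)$ has law $\nu$ and is independent of $B$. Hence $\nu$ is stationary for the limit. The input has covariance $2\bar C$ and, by \eqref{eq:bar}, drift $-\bar\Delta\bfa=-\bar C\bar\gamma$. Lemma \ref{lem:HW} identifies $\nu$ as the stated product law.
\end{proof}

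\begin{proof}[Proof of Theorem \ref{thm:over}]
Fix $n>n_*$. Let $w(t)\doteq-t\Delta\bfa$ and $\ell(t)\doteq t(0,\bar\gamma_2,\ldots,\bar\gamma_K)'$. By \eqref{eq:bar} and $\Delta\one=e_1$,
\[
w(t)+C\ell(t)=t\Delta(\bar\Delta'\bar\gamma-\bfa)=\frac{|\upsilon|}{K}\,te_1.
\]
Conditions (i) and (ii) of Proposition \ref{prop:sk} hold, so this path is $\Gamma_C(w)$. By the strong law of large numbers, $\|W^n-w\|_t/t\to0$ almost surely. Lemma \ref{lem:path} and \eqref{eq:lip} therefore give $\hat Z^n_1(t)/t\to|\upsilon|/K>0$ almost surely. In particular, the events
\[
E_m\doteq\{X^n_1(t)>0\text{ for all }t\ge m\}
\]
satisfy $\PP(E_m)\to1$ as $m\to\infty$.

Start the unconstrained system at time $m$ from the state $X^n(m)$, and drive it by the same clocks as $X^n$. On $E_m$ the two systems agree at all times $t\ge m$. By Lemma \ref{lem:U}, the law of the gaps of the unconstrained system converges to $\bar\pi^n$ in total variation. Hence
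\[
\limsup_{t\to\infty}\,\sup_{H}\big|\PP(\hat Z^n_c(t)\in H)-\bar\pi^n(H)\big|\le\PP(E_m^c),
\]
where $H$ ranges over the Borel subsets of $\RR_+^{K-1}$. Letting $m\to\infty$ proves the first assertion. The second is part of Lemma \ref{lem:U}.
\end{proof}

\end{document}
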